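\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Failure of the Constantin--Iyer representation]{Failure of the Constantin--Iyer representation for Leray solutions to $3$D Navier--Stokes}
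\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for Baire generic $u_0\in L^2$, no Leray solution to the unforced $3$D Navier--Stokes equations satisfies the Constantin--Iyer formula at any positive time: the random field to be averaged has an infinite logarithmic moment at almost every point. Almost surely, the stochastic Lagrangian flow is not weakly differentiable, nor H\"older continuous uniformly in time, on any ball. The same holds in $H^\beta$ for every $\beta<1/2$, and this range is sharp. We also construct a Leray--Hopf solution with force in $L^1_tL^2_x$ for which the formula converges absolutely but gives the wrong velocity.
\end{abstract}

\maketitle

\section{Introduction}

We study the stochastic Lagrangian description of finite energy solutions to the Navier--Stokes equations on $\R^3$,
\begin{equation}\label{NS}\tag{NS}
\partial_tu+(u\cdot\nabla)u+\nabla p=\Delta u,\qquad \nabla\cdot u=0,\qquad u|_{t=0}=u_0 .
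\end{equation}
Every divergence-free $u_0\in L^2$ gives rise to at least one global Leray solution. Non-uniqueness in the energy class was proved with a force in \cite{ABC}, and without force in the recent preprints \cite{HWY,HQSZ,CIJP}.

Given a Brownian motion $W$, consider the stochastic flow
\begin{equation}\label{SDE}
X_t(a)=a+\int_0^tu_s(X_s(a))\dd s+\sqrt2\,W_t
\end{equation}
and its inverse $A_t=X_t^{-1}$. Constantin and Iyer \cite{CI} discovered that smooth solutions to \eqref{NS} are characterised by the identity
\begin{equation}\label{CI}
u_t=\Pi\,\E[w_t],\qquad w_t(x):=\nabla^TA_t(x)\,u_0(A_t(x)),
\end{equation}
where $\Pi$ is the Leray projector. We call $w$ the \emph{Weber field}. Formula \eqref{CI} is the viscous form of Kelvin's circulation theorem. It turns bounds on the gradient of the flow into bounds on $u$, and so it has been one of the main motivations for the theory of SDEs with singular drift.

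That theory is successful under the Ladyzhenskaya--Prodi--Serrin condition $u\in L^q_tL^p_x$, $2/q+3/p\le1$, $p,q\in(2,\infty)$. In the subcritical case, strong solutions were constructed by Krylov and R\"ockner \cite{KR}. The flow is then H\"older continuous and weakly differentiable, with moments of all orders \cite{FF}, and the circulation formula holds \cite{Rez}. R\"ockner and Zhao \cite{RZ} obtained such regularity of the flow in the critical case.

Leray solutions are only known to obey supercritical bounds. Zhang and Zhao \cite{ZZ} nevertheless constructed weak solutions to \eqref{SDE} for them. Galeati \cite{Gal}, extending the deterministic result of Robinson and Sadowski \cite{RS}, then proved that for each path of the noise the trajectory is unique for a.e.\ initial point. Every Leray solution thus has a canonical measure-preserving stochastic flow. Two questions remained open.
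\begin{enumerate}
\item Is this flow weakly differentiable, or H\"older continuous? Does the noise improve the logarithmic estimates of the DiPerna--Lions theory to moment bounds? See \cite[Sec.~1.1 and 4.3]{Gal} and \cite[Sec.~1.2]{RZ}.
\item Do Leray solutions satisfy \eqref{CI}? See \cite{Zhao} and \cite[Sec.~1]{Gal}.
\end{enumerate}
We answer both in the negative. The closest earlier counterexamples are those of Jabin \cite{Jab} and Alberti, Crippa and Mazzucato \cite{ACM1,ACM2}, where the \emph{deterministic} flow of a Sobolev field loses its Sobolev regularity. Their fields are designed for the purpose and do not solve a fluid equation. Here only $u_0$ can be chosen, and the solution cannot be controlled beyond a very short time. Second moments of the Weber field of smooth solutions were recently studied in \cite{Mah}.

\subsection{Main results and ideas of proof}

As in \cite{Gal}, a \emph{Leray solution} is a limit in $L^2_{\rm loc}([0,\infty);L^2)$ of solutions to Leray's mollified equations, with data converging to $u_0$ in $L^2$. The properties we use are listed in Section \ref{sec:flow}. We show there that $X_t$ and $A_t$ are always classically differentiable at a.e.\ point. Hence $w_t$ is defined without ambiguity, and for every path of the noise
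\begin{equation}\label{L3}
\log_+|\nabla X_t|,\quad \log_+|\nabla A_t|,\quad \log_+|w_t|\ \in L^3(\R^3),
\end{equation}
with deterministic bounds. Our main result says that, apart from the value of the exponent, \eqref{L3} cannot be improved.

\begin{theorem}\label{thm1}
Let $0\le\beta<1/2$. There exist $N=N(\beta)<\infty$ and a dense $G_\delta$ set $\mathcal G\subset H^\beta_\sigma$ such that, for every $u_0\in\mathcal G$, every Leray solution $u$ to \eqref{NS} and every $t>0$, the following hold.
\begin{enumerate}
\item[(i)] For Lebesgue a.e.\ $x\in\R^3$,
\[
\E\big[(\log_+|w_t(x)|)^N\big]=\E\big[(\log_+|\nabla A_t(x)|)^N\big]=\infty .
\]
\item[(ii)] Almost surely, none of the three functions in \eqref{L3} belongs to $L^N(B)$, for any ball $B$. In particular, neither $X_t$ nor $A_t$ is of class $W^{1,1}$ or $BV$ on any ball.
\item[(iii)] Almost surely, there is no ball on which the map $a\mapsto X_\cdot(a)\in C([0,t];\R^3)$ agrees a.e.\ with a H\"older continuous map, of any exponent.
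\end{enumerate}
\end{theorem}

By (i) the expectation in \eqref{CI} does not exist. By (ii) one cannot instead project, or test against a smooth function, before averaging. This happens at \emph{all} positive times, including those at which $u$ is smooth.

The range of $\beta$ is sharp. If $u_0\in H^{1/2}_\sigma$, then $u\in L^4([0,T];L^6)$ for some $T>0$. By \cite[Thm.~1.1]{RZ} the flow on $[0,T]$ is then locally H\"older continuous and weakly differentiable, and its gradient has local moments of all orders.

One might still hope to rescue \eqref{CI} by a more generous notion of expectation. With a force $f$ on the right-hand side of \eqref{NS}, we show that this is impossible. Write $A_{t\to s}$ for the backward flow from time $t$ to time $s$. For $u_0=0$ the formula reads \cite[Rem.~2.4]{CI}
\begin{equation}\label{CIf}
u_t=\Pi\,\E\int_0^t\nabla^TA_{t\to s}\,f_s(A_{t\to s})\dd s .
\end{equation}

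\begin{theorem}\label{thm2}
There exist $T>0$, a force $f\in L^1([0,T];L^2)$ and a solution $u\in C([0,T];L^2)\cap L^2([0,T];H^1)$ to the forced equations with $u_0=0$, with the following properties. Both $u$ and $f$ are smooth for $t>0$, and the energy equality holds on $[0,T]$. For every $t\in(0,T]$,
\begin{equation}\label{absconv}
\E\int_0^t\int_{\R^3}\big|\nabla^TA_{t\to s}(x)\,f_s(A_{t\to s}(x))\big|\dd x\dd s<\infty,
\end{equation}
but the two sides of \eqref{CIf} have different curls.
\end{theorem}

\begin{remark}
The force lies in the class $L^1_tL^2_x$ used in \cite{ABC}. It is compactly supported, and we do not require it to be divergence-free. We do not know whether the phenomenon of Theorem \ref{thm2} occurs without force. Theorem \ref{thm1} says nothing about smooth data after a possible blow-up, and we have not tried to optimise $N$.
\end{remark}

In Theorem \ref{thm1} the loss of regularity is \emph{caused by the noise}. The proof has three ingredients.

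First, we add to a smooth datum a tiny and very slender Lamb--Oseen vortex of Reynolds number $R\gg1$. Its size is a negative power of $R$. We follow it for a full viscous time, which is far longer than a Gr\"onwall estimate allows. For this we combine the weighted energy identity behind the stability theorem of Gallay and Wayne \cite{GW} with analyticity along the column, an idea taken from Chemin, Gallagher and Paicu \cite{CGP}.

Second, the vortex is only a shear, but noise turns shearing into exponential stretching, at rate $R^{2/3}$ in viscous units. This mechanism and its scaling are due to Pinsky and Wihstutz \cite{PW} and Baxendale and Goukasian \cite{BG}. We need a finite-time version that is stable under three-dimensional perturbations, and we obtain it from an explicit Lyapunov function.

Third, the later evolution is unknown and might undo the stretching. We show that the stretched covector has a spread-out direction, \emph{even conditionally on the position of the particle}. A volume-preserving future that is independent of the past noise therefore cannot contract it.

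In Theorem \ref{thm2}, a vortex ring of unit circulation is inflated from a point, faster than viscosity can destroy it. The force has zero total circulation, and \eqref{CIf} does not see the ring.

\subsection*{Structure of the paper}
Section \ref{sec:flow} contains what is true for all Leray solutions. The vortex column is built in Section \ref{sec:column}, and its stochastic flow is studied in Section \ref{sec:noise}. The main results are proved in Section \ref{sec:proofs}.

\subsection*{Notations and conventions}
$H^\beta_\sigma$ is the space of divergence-free fields in $H^\beta(\R^3;\R^3)$. We write $\nabla v=(\partial_jv_i)_{ij}$ and $\nabla^Tv$ for its transpose, and we use the operator norm on matrices. Points of $\R^3$ are $x=(x_h,z)$, with $x_h^\perp=(-x_2,x_1)$ and cylindrical coordinates $(r,\theta,z)$. A subscript $h$ refers to the horizontal variables or components. Planar vectors are identified with horizontal vectors of $\R^3$. The constants $c,C>0$ may change from line to line, and $a\lesssim b$ means $a\le Cb$.

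\section{The stochastic flow and the Weber field of a Leray solution}\label{sec:flow}

Let $u$ be a Leray solution. It is weakly continuous in $L^2$ and satisfies the energy inequality from time $0$. It is smooth, with bounded spatial derivatives, on every compact subinterval of an open dense set of times \cite{RRS}. We use the following results of \cite[Thm.~2.2, Cor.~2.11 and 4.3]{Gal}, applied forward and backward in time.
\begin{itemize}
\item For all $T$, we have $u\in L^1([0,T];C_b)$ and $\nabla u\in L^1([0,T];L^3)$. There is $\mathsf h\in L^1([0,T];L^{3,\infty})$ such that
\begin{equation}\label{lusin}
|u_t(x)-u_t(y)|\le \mathsf h_t(x)|x-y|\quad\text{for a.e.\ $t$ and all }x,y .
\end{equation}
\item Fix a path of $W$ and times $s<t$. The equation $\mathrm dX=u(X)\dd t+\sqrt2\dd W$ has a solution on $[s,t]$ for every value prescribed at time $s$, or at time $t$. For a.e.\ such value the solution is unique, and $\mathsf h$ is integrable along it. The resulting maps $X_{s\to t}$ and $A_{t\to s}$ preserve Lebesgue measure. They are measurable functions of the point and of the increments of $W$ on $[s,t]$.
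\end{itemize}
By uniqueness, $X_{s\to t}$ and $A_{t\to s}$ are a.e.\ inverse to each other, and the flow property holds a.e. On the exceptional null sets we define them by any choice of solution.

\begin{lemma}\label{lem:diff}
For every path of $W$, the map $X_{s\to t}$ is differentiable at a.e.\ $a$. Its differential $J_t$ solves $\dot J=\nabla u(X)J$, $J_s=I$, and $\det J_t=1$. Likewise $A_{t\to s}$ is differentiable a.e., and $\nabla A_{t\to s}(X_{s\to t}(a))=J_t^{-1}$.
\end{lemma}

\begin{proof}
By \eqref{lusin} and Stepanov's theorem, $u$ is differentiable in space at a.e.\ space-time point. Since the flow preserves measure, for a.e.\ $a$ this holds at a.e.\ time along $X(a)$, and $\mathsf h+|\nabla u|$ is integrable along $X(a)$. Fix such an $a$. By \eqref{lusin} and Gr\"onwall's lemma, $|X(a')-X(a)|\le C_a|a'-a|$ on $[s,t]$ for all $a'$. Hence
\[
|a'-a|^{-1}\big|u(X(a'))-u(X(a))-\nabla u(X(a))\,(X(a')-X(a))\big|
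\]
has an integrable majorant in time, and it tends to $0$ a.e.\ as $a'\to a$. Dominated convergence and Gr\"onwall's lemma give $X_{s\to t}(a')-X_{s\to t}(a)=J_t(a'-a)+o(|a'-a|)$. Liouville's formula gives $\det J_t=1$. The backward flow is treated in the same way.
\end{proof}

For weaker notions of differentiability of general Sobolev flows, see \cite{LBL,CDL}. By Lemma \ref{lem:diff}, the Weber field along trajectories, $\xi_t(a):=w_t(X_t(a))$, solves
\begin{equation}\label{xi}
\dot\xi_t=-\nabla^Tu_t(X_t)\,\xi_t,\qquad \xi_0=u_0(a).
\end{equation}
The function $\int_0^t|\nabla u_s(X_s)|\dd s$ has $L^3$ norm at most $\int_0^t\|\nabla u_s\|_{L^3}\dd s$, and $\log_+|u_0|\in L^q$ for all $q\in[2,\infty)$. This gives \eqref{L3}, as in \cite[Sec.~4.3]{Gal}.

The next statement is not needed later, but it locates the obstruction. The stochastic calculus behind \eqref{CI} is valid for every Leray solution, and the only step that can fail is averaging.

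\begin{proposition}
Fix $t>0$. Set $Z_s=A_{t\to t-s}(x)$, $B_s=W_{t-s}-W_t$ and $q=p-|u|^2/2$. For a.e.\ $x$, almost surely,
\[
w_t(x)=u_t(x)+\int_0^t\nabla^TZ_s\,\nabla q_{t-s}(Z_s)\dd s+\sqrt2\int_0^t\nabla^TZ_s\,\nabla u_{t-s}(Z_s)\dd B_s ,
\]
where the last integral is the terminal value of a local martingale.
\end{proposition}

\begin{proof}
Let $u^\delta$ be a spatial mollification of $u$. Since $u\in L^2_tL^6_x$ and $\nabla u\in L^2_{t,x}$, we have $(\partial_t+u\cdot\nabla-\Delta)u^\delta\to-\nabla p$ in $L^1_tL^{3/2}_x$. Apply It\^o's formula to $u^\delta_{t-s}(Z_s)$, where $\mathrm dZ=-u_{t-s}(Z)\dd s+\sqrt2\dd B$. As $Z_s$ preserves measure, every term converges locally in measure in $(x,\omega)$. We obtain $\mathrm d[u_{t-s}(Z_s)]=\nabla p\dd s+\sqrt2\,\nabla u\dd B$. Now use the product rule with $\frac{\mathrm d}{\mathrm ds}\nabla^TZ=-\nabla^TZ\,\nabla^Tu$.
\end{proof}

\section{A slender vortex column}\label{sec:column}

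Fix $\beta\in[0,1/2)$, a point $x_0\in\R^3$, and a field $\bar u\in H^\beta_\sigma$ whose Fourier transform has compact support. For a large parameter $R$, set
\begin{equation}\label{param}
\eps=R^{-M},\qquad \ell=\eps^{4/(1-2\beta)}\le\eps^4 .
\end{equation}
Until the end of Section \ref{subsec:proof1} we use the following convention. The constants $c,C$, including those hidden in $\lesssim$ and $O(\cdot)$, are absolute; in particular they do not depend on $M$. We take $M$ to be an absolute constant so large that each of the finitely many quantities $R^C\eps^{1/10}$ met below tends to $0$ as $R\to\infty$. All statements hold for $R$ sufficiently large, depending on $\bar u$ and $\beta$.

\subsection{Linear stability of the Lamb--Oseen vortex}

The planar velocity field and vorticity
\[
O_t(x_h)=\frac{x_h^\perp}{r^2}\Big(1-e^{-r^2/4(1+t)}\Big),\qquad G_t=\curl O_t=\frac{e^{-r^2/4(1+t)}}{2(1+t)}
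\]
solve the heat equation, and $O_t\cdot\nabla G_t=0$. Let $\cD=\Pi\,\mathrm{div}$, acting on symmetric $3\times3$ tensor fields. Let $\cD_0$ be the horizontal operator obtained by setting the vertical frequency $k$ equal to $0$ in the symbol of $\cD$. Explicitly, $\cD_0=\diag(\Pi_h,1)\,\mathrm{div}_h$, where $\Pi_h$ is the planar Leray projector. The symbol of $\cD$ is $1$-homogeneous and smooth away from the origin, hence Lipschitz. Therefore
\begin{equation}\label{symbol}
\text{the symbol of }\cD-\cD_0\text{ is }O(|k|).
\end{equation}

The point of the next lemma is that the bound is polynomial in $R$.

\begin{lemma}\label{lem:2D}
Let $\lambda\in[-R,R]$, and let $\phi:[0,1]\times\R^2\to\R^3$ solve
\begin{equation}\label{lin}
\partial_t\phi=\Delta_h\phi-\lambda\,\cD_0(O\otimes\phi+\phi\otimes O)+g,\qquad\phi|_{t=0}=0 .
\end{equation}
Then $\|\phi\|_{C_tH^6}\lesssim R^{10}\|g\|_{L^2_tH^5}$.
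\end{lemma}

\begin{proof}
Assume $\|g\|_{L^2_tH^5}=1$. The energy estimate for the heat equation gives
\[
\|\phi\|_{C_tH^j}+\|\phi\|_{L^2_tH^{j+1}}\lesssim R\|\phi\|_{L^2_tH^j}+1,\qquad 0\le j\le6 .
\]
It thus suffices to prove $\|\phi\|_{L^\infty_tL^2}\lesssim R^3$.

The component $\phi_3$ solves an advection-diffusion equation with divergence-free drift $\lambda O$ and source $g_3$, so it is $O(1)$ in $L^\infty_tL^2$. The field $(1-\Pi_h)\phi_h$ solves the heat equation with source $(1-\Pi_h)g_h$, so it is $O(1)$ in $L^\infty_tH^2$. We put its contribution into the source of the equation for $\phi'=\Pi_h\phi_h$. The vorticity $\omega=\curl\phi'$ then satisfies
\[
\partial_t\omega+\lambda O\cdot\nabla\omega+\lambda\phi'\cdot\nabla G=\Delta\omega+\curl g',
\]
with $g'$ divergence-free and $\|g'\|_{L^2_tH^1}\lesssim R$.

Write $\phi'=\phi_a+\phi_b$, with vorticities $\omega_a$ and $\omega_b$, where
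\[
\partial_t\phi_a+\lambda\Pi_h(\omega_aO^\perp)=\Delta\phi_a+g',\qquad\phi_a|_{t=0}=0 .
\]
Then $(\partial_t+\lambda O\cdot\nabla-\Delta)\omega_a=\curl g'$. Hence $\|\omega_a\|_{L^\infty_tL^2}\lesssim R$, and in turn $\|\phi_a\|_{L^\infty_tL^2}\lesssim R^2$. The remainder solves
\[
(\partial_t+\lambda O\cdot\nabla-\Delta)\omega_b=\frac{\lambda G}{2(1+t)}\,x_h\cdot(\phi_a+\phi_b).
\]
The right-hand side lies in $L^2(G^{-1}\mathrm dx_h)$, and $G$ is a positive solution of the homogeneous equation. Therefore $\omega_b\in L^2(G^{-1}\mathrm dx_h)$ and
\[
\frac{\mathrm d}{\mathrm dt}\int\frac{\omega_b^2}G+2\int G\Big|\nabla\frac{\omega_b}G\Big|^2=\frac\lambda{1+t}\int\omega_b\,x_h\cdot(\phi_a+\phi_b).
\]
Symmetrising the Biot--Savart integral shows that $\int\omega_b\,x_h\cdot\phi_b=0$. Since $rG^{1/2}$ is bounded, we conclude that $\|G^{-1/2}\omega_b\|_{L^\infty_tL^2}\lesssim R^3$. Finally, $\omega_b$ has mean zero, so $\|\phi_b\|_{L^2}\lesssim\|\omega_b\|_{L^2}+\|r\omega_b\|_{L^1}\lesssim R^3$.
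\end{proof}

\subsection{An almost exact solution}

Fix an even Schwartz function $\chi$ on $\R$ with $\chi(0)=1$, whose Fourier transform is nonnegative and supported in $[-1,1]$. Then $|\chi|\le1$, $\chi'(0)=0$ and $\chi''(0)<0$. For $t\in[0,1]$ define
\[
V_t=R\chi(\eps z)\,O_t,\qquad \widetilde V_t=R\chi(\eps z)\,(O_t-O_{t+\eps^{-2}}),\qquad b(x)=\ell\,\bar u(x_0+\ell x).
\]
Here $V$ is the column, $\widetilde V$ is a finite energy version of it, and $b$ is the background seen at scale $\ell$. All three are divergence-free, and their vertical frequencies satisfy $|k|\le\eps$. In fact $\hat b$ is supported in the ball of radius $\eps$. We have $|\nabla^jO_t|\lesssim_j(\sqrt{1+t}+r)^{-1-j}$ and $\|O_t-O_{t+\eps^{-2}}\|_{L^2}^2\lesssim\log(1/\eps)$. Together with \eqref{param}, this gives
\begin{equation}\label{sizes}
\|\widetilde V_t\|_{H^7}\le\eps^{-1},\qquad\|\hat b\|_{L^1}\le\eps^3,\qquad\|\nabla b\|_{H^7}\le\eps .
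\end{equation}

\begin{proposition}\label{prop:column}
There is a divergence-free $v\in C([0,1];H^6)$ with $v_0=\widetilde V_0+b$ such that, on $[0,1]$,
\begin{gather}
\|\partial_tv-\Delta v+\cD(v\otimes v)\|_{L^2}\le e^{-R^3},\label{residual}\\
\|\nabla_h^i\partial_z^j(v-V)\|_{L^\infty}\lesssim\eps^{2/5+9j/10},\qquad i+j\le3 .\label{close}
\end{gather}
In particular $\|v_t\|_{C^3}\lesssim R$.
\end{proposition}

\begin{proof}
\emph{Step 1: first approximation.} Let $U=\widetilde V+b$ and $F=\partial_tU-\Delta U+\cD(U\otimes U)$. We have $\partial_t\widetilde V=\Delta_h\widetilde V$. Moreover $\widetilde V\cdot\nabla\widetilde V=-\nabla_h\pi$, where
\[
\pi=-\int_r^\infty|\widetilde V|^2\,\frac{\mathrm dr'}{r'}=R^2\chi(\eps z)^2\,\pi_0(t,x_h),\qquad\|\pi_0\|_{H^6(\R^2)}\lesssim1 .
\]
Thus $\cD(\widetilde V\otimes\widetilde V)=\Pi(\partial_z\pi\,e_3)$ is $O(R^2\eps^{1/2})$ in $H^5$. By \eqref{sizes}, the term $\partial_z^2\widetilde V$ and all terms containing $b$ are $O(\eps)$ in $H^5$. So $\|F\|_{H^5}\lesssim R^2\eps^{1/2}$. The field $F$ is divergence-free and has vertical frequencies $|k|\le2\eps$.

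\emph{Step 2: analytic norms.} Set $\rho=\eps^{-9/10}$ and $\kappa=\eps^{1/10}$. Let $P$ be the projection onto $|k|\le\kappa$, let $\mu$ be the Fourier multiplier $(1+|k|)e^{\rho|k|}$, and let
\[
\|\phi\|_n=\|\mu\phi\|_{L^2_zH^n_h}.
\]
Since $H^6(\R^2)$ is an algebra, Young's inequality in $k$ gives $\|\phi\psi\|_6\lesssim\|\phi\|_6\|\psi\|_6$. If $|k-k'|\le\eps$, then $|\mu(k)/\mu(k')-1|\lesssim\rho\eps=\kappa$. Consequently
\begin{equation}\label{comm}
\|\mu\,\chi(\eps z)\,\mu^{-1}-\chi(\eps z)\|_{L^2_z\to L^2_z}\lesssim\kappa .
\end{equation}
It also follows that, for the norm $\|\cdot\|_6$, multiplication by $V$ has norm $O(R)$ and multiplication by $U-V$ has norm $O(R\eps)$.

\emph{Step 3: the corrector.} Let $\widetilde\cD=\cD_0+P(\cD-\cD_0)$ and $\mathsf T(\phi)=U\otimes\phi+\phi\otimes U+\phi\otimes\phi$. We solve
\begin{equation}\label{corr}
\partial_t\phi=\Delta_h\phi+P\partial_z^2\phi-\widetilde\cD\,\mathsf T(\phi)-F,\qquad\phi|_{t=0}=0 .
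\end{equation}
Equivalently, for a.e.\ $z$ the field $\mu\phi$ solves \eqref{lin} with $\lambda=R\chi(\eps z)$ and
\begin{align*}
g(\phi)={}&\mu P\partial_z^2\phi-R\,\cD_0[\mu,\chi(\eps z)](O\otimes\phi+\phi\otimes O)-\mu P(\cD-\cD_0)(V\otimes\phi+\phi\otimes V)\\
&-\mu\widetilde\cD\big((U-V)\otimes\phi+\phi\otimes(U-V)+\phi\otimes\phi\big)-\mu F .
\end{align*}
By \eqref{symbol}, \eqref{comm} and Step 1,
\begin{align*}
\|g(0)\|_{L^2_zH^5_h}&\lesssim R^2\eps^{1/2},\\
\|g(\phi)-g(\psi)\|_{L^2_zH^5_h}&\lesssim\big(R\kappa+\|\phi\|_6+\|\psi\|_6\big)\|\phi-\psi\|_6 .
\end{align*}
Apply Lemma \ref{lem:2D} for each $z$, and take the $L^2$ norm in $z$. Since $R^{12}\eps^{1/10}\to0$, the contraction principle yields a solution of \eqref{corr}, continuous in time, with $\sup_{t\le1}\|\phi_t\|_6\le\eps^{2/5}$.

\emph{Step 4: conclusion.} Set $v=U+P\phi$. Estimate \eqref{close} follows from $|k|^j\le j!\rho^{-j}e^{\rho|k|}$, Sobolev embedding and the explicit form of $U-V$. Apply $P$ to \eqref{corr}, and use $P\widetilde\cD=P\cD$ and $PF=F$. We find that $P\phi$ is divergence-free and that
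\[
\partial_tv-\Delta v+\cD(v\otimes v)=(1-P)\cD\,\mathsf T(P\phi)+P\cD\big(\mathsf T(P\phi)-\mathsf T(\phi)\big).
\]
For any $\psi$ we have $\|(1-P)\psi\|_{H^1}\lesssim e^{-\rho\kappa}\|\psi\|_6$. Moreover $\|\mathsf T(P\phi)\|_6\lesssim R$, and $U$, $\phi$, $P\phi$ are $O(R)$ in $W^{1,\infty}$. Hence the right-hand side is $O(Re^{-\rho\kappa})$ in $L^2$. As $\rho\kappa=\eps^{-4/5}\ge R^4$, this proves \eqref{residual}.
\end{proof}

\section{Stretching by noise}\label{sec:noise}

Let $\eta\in\R^2$ be a unit vector. The function $\eta\cdot x_h^\perp/r^2$ is the real part of a unimodular multiple of $1/(x_1+ix_2)$, so both singular values of its Hessian equal $2/r^3$. Since $O_t-x_h^\perp/r^2$ has Gaussian decay, we can fix an absolute constant $r_0\ge2$ such that
\begin{equation}\label{hess}
\big|\big(\nabla_h^2(\eta\cdot O_t)\big)^{-1}\big|\le r^3\qquad\text{for }r\ge r_0-1,\ t\in[0,1],\ |\eta|=1 .
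\end{equation}
Set
\[
E=\{r_0\le r\le r_0+1,\ |z|\le1\},\quad E'=\{r_0-1\le r\le r_0+2,\ |z|\le2\},\quad \tau=R^{-1/6}.
\]
In this section $Y$ solves
\[
\mathrm dY=v_t(Y)\dd t+\sqrt2\dd W,\qquad Y_0=a\in E,
\]
with $v$ from Proposition \ref{prop:column}. An event holds \emph{with high probability} if its probability tends to $1$ as $R\to\infty$, uniformly in $a$ and in all other data of the statement.

\subsection{Exponential growth}

\begin{lemma}\label{lem:growth}
Let $\eta$ be an adapted, absolutely continuous process in $\R^3$. Assume that $\eta(0)\ne0$, $|\eta_3(0)|\le|\eta_h(0)|$ and
\begin{equation}\label{perturbed}
\big|\dot\eta_h+\nabla_h^TV_t(Y_t)\,\eta_h\big|+|\dot\eta_3|\le\eps^{1/5}|\eta| .
\end{equation}
Then with high probability, for all $t\in[0,\tau]$,
\[
Y_t\in E',\qquad|\eta_3(t)|\le R^C|\eta_h(t)|,\qquad|\eta_h(t)|\ge R^{-C}e^{cR^{2/3}t}\,|\eta_h(0)| .
\]
\end{lemma}

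\begin{proof}
\emph{Step 1: a Lyapunov function.} On $\R^2\setminus\{0\}$ consider
\[
L=\zeta_2\partial_1+2\zeta_1^2\partial_2^2,\qquad Q=(\zeta_1+\zeta_2)^2+\zeta_1^2,\qquad g=\frac{(\zeta_1+\zeta_2)^2-\zeta_1^2}{Q}.
\]
We have $\zeta_2\partial_1\log Q=2g$ and $\partial_2^2\log Q=-2g/Q$. Hence
\[
L\log Q=2g\,(1-2\zeta_1^2/Q)=2g^2 .
\]
Where $g=0$, we have $L(g^2)=4\zeta_1^2(\partial_2g)^2=4$. Both $g^2$ and $L(g^2)$ are continuous and $0$-homogeneous. So for a small constant $c_1>0$, the function $\Phi=\frac12\log Q+c_1g^2$ satisfies
\begin{equation}\label{Phi}
L\Phi\ge2c_0>0,\qquad\Phi=\log|\zeta|+O(1),\qquad|\nabla^j\Phi|\lesssim|\zeta|^{-j}\quad(j=1,2).
\end{equation}

\emph{Step 2: the rotating frame.} Let $(r_t,\theta_t,z_t)$ be the coordinates of $Y_t$. Let $\sigma$ be the first time at which
\[
t=\tau,\quad\text{or}\quad|r_t-r(a)|+|z_t-z(a)|=R^{-1/20},\quad\text{or}\quad|\eta_3|=\eps^{-1/10}|\eta_h| .
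\]
Since $V$ is azimuthal, \eqref{close} shows that $r_t$ and $z_t$ have drifts of size $O(1)$ up to time $\sigma$. As $\sqrt\tau\ll R^{-1/20}$, with high probability the second alternative does not occur. By \eqref{perturbed}, $\eta$ never vanishes, so $\eta_h\ne0$ on $[0,\sigma]$.

Write $V=R\,\Omega(t,r,z)\,x_h^\perp$ and $S=-r\partial_r\Omega$. On $[0,1]\times E'$ the function $S$ is positive, comparable to $1$ and uniformly Lipschitz. Let $\eta_r,\eta_\theta$ be the components of $\eta_h$ in the polar frame at $Y_t$. Up to time $\sigma$, for a scalar Brownian motion $B$,
\[
\dot\eta_h=R\Omega\,\eta_h^\perp+RS\,\eta_\theta\,e_r+O(\eps^{1/10}|\eta_h|),\qquad\mathrm d\theta=\big(R\Omega+O(\eps^{1/10})\big)\dd t+\frac{\sqrt2}r\dd B .
\]
On functions of $(\eta_r,\eta_\theta)$, differentiation in $\theta$ acts as $\mathcal R=\eta_\theta\partial_{\eta_r}-\eta_r\partial_{\eta_\theta}$. The two terms containing $R\Omega$ cancel in It\^o's formula. Up to the error terms, the generator is therefore $RS\,\eta_\theta\partial_{\eta_r}+r^{-2}\mathcal R^2$.

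Define $\delta$ and $\Lambda$ by $2\Lambda=2RS(0,a)\,\delta=(r(a)\delta)^{-2}$. Then $\delta$ is comparable to $R^{-1/3}$, and $\Lambda$ to $R^{2/3}$. In the variables $\zeta=(\delta\eta_r,\eta_\theta)$ the generator becomes
\[
\Lambda\Big[(1+o(1))\,\zeta_2\partial_1+(2+o(1))\,(\zeta_1\partial_2-\delta^2\zeta_2\partial_1)^2\Big].
\]
The error terms contribute $O(\eps^{1/10}/\delta)=o(1)$ to the drift of $\Phi(\zeta_t)$. By \eqref{Phi}, we conclude that
\[
\Phi(\zeta_t)-\Phi(\zeta_s)\ge c_0\Lambda(t-s)+\mathsf M_t-\mathsf M_s,\qquad0\le s\le t\le\sigma,
\]
where $\mathsf M$ is a continuous martingale, stopped at $\sigma$, with $\mathrm d\langle\mathsf M\rangle\le C\Lambda\dd t$.

\emph{Step 3: conclusion.} For fixed $s$ and $K>0$, the exponential martingale inequality gives
\[
\PP\big(\exists\,t\ge s:\ |\mathsf M_t-\mathsf M_s|\ge\tfrac12c_0\Lambda(t-s)+K\big)\le2e^{-cK}.
\]
Take $K=C\log R$, and a union bound over the grid points $s=j/\Lambda\le\tau$. Comparing a general $s$ with the grid point preceding it, we find that with high probability
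\[
|\mathsf M_t-\mathsf M_s|\le\tfrac12c_0\Lambda(t-s)+2K+c_0\qquad\text{for all }s\le t\le\tau .
\]
Since $\Phi(\zeta)=\log|\eta_h|+O(\log R)$, on this event
\[
|\eta_h(t)|\ge R^{-C}e^{cR^{2/3}(t-s)}|\eta_h(s)|,\qquad0\le s\le t\le\sigma .
\]
By \eqref{perturbed}, it follows that for $t\le\sigma$
\[
|\eta_3(t)|\le|\eta_h(0)|+2\eps^{1/10}\sup_{s\le t}|\eta_h(s)|\le2R^C|\eta_h(t)|<\eps^{-1/10}|\eta_h(t)| .
\]
This excludes the third alternative, so $\sigma=\tau$ with high probability.
\end{proof}

\subsection{Spreading of the stretched direction}

In the next lemma it is essential that no regularity is required of $\bn$.

\begin{lemma}\label{lem:spread}
Let $\dot\eta=-\nabla^Tv_t(Y_t)\,\eta$ with $\eta(0)=v_0(a)$, and let $\bn:\R^3\to\mathbb S^2$ be any Borel map. Then, with high probability,
\[
|\bn(Y_\tau)\cdot\eta(\tau)|\ge\exp(R^{2/5}).
\]
\end{lemma}

\begin{proof}
By \eqref{close} and the bound $|\partial_zV|\lesssim R\eps$, Lemma \ref{lem:growth} applies to $\eta$, and $|\eta_h(0)|\ge1$. Set $\mathsf d=\eps^6$, $t_2=\tau-\mathsf d$ and $t_1=t_2-R^{-4}$.

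\emph{Step 1: $\eta_h(t_2)$ is not too close to radial.} Condition on the past at time $t_1$, assuming that the conclusions of Lemma \ref{lem:growth} hold at that time. By \eqref{perturbed} and $|v|\lesssim R$,
\[
\eta_h(t_2)=\eta_h(t_1)+O(R^{-3}|\eta_h(t_1)|),\qquad Y_{t_2}=Y_{t_1}+\sqrt2(W_{t_2}-W_{t_1})+O(R^{-3}).
\]
On the event $Y_{t_2}\in E'$, the quantity $(Y_{t_2})_h^\perp\cdot\eta_h(t_2)/|\eta_h(t_1)|$ thus differs by $O(R^{-3})$ from a Gaussian variable with standard deviation $\sqrt2R^{-2}$. Hence, with high probability, $y=Y_{t_2}$ and $\bar\eta=\eta(t_2)/|\eta_h(t_2)|$ satisfy
\begin{equation}\label{good}
y\in E',\qquad|\bar\eta|\le R^C,\qquad|y_h^\perp\cdot\bar\eta_h|\ge R^{-3},\qquad|\eta_h(t_2)|\ge e^{cR^{1/2}} .
\end{equation}
From now on we condition on the past at time $t_2$ and assume \eqref{good}.

\emph{Step 2: a nondegenerate Hessian.} For $t\in[t_2,\tau]$ let $H_t=\nabla^2(\bar\eta\cdot v_t)(y)$. Put $D=\diag(1,1,\eps)$ and $\varphi=\bar\eta_h\cdot O_\tau$. For $j\le2$, the right-hand side of \eqref{close} is at most $\eps^{1/5+j}$. Using also $\chi'(0)=0$, we get
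\[
H_t=D\big(\bar H+O(R^C\eps^{1/5})\big)D,\qquad\bar H=R\begin{pmatrix}\nabla_h^2\varphi(y_h)&0\\0&\chi''(0)\varphi(y_h)\end{pmatrix}.
\]
By \eqref{hess} and \eqref{good}, $|\bar H^{-1}|\lesssim R^2$. Given a unit vector $n$, let $i$ be the index of a component of $\bar HDn$ of largest modulus. This modulus is at least $cR^{-2}|Dn|$, which dominates the error $O(R^C\eps^{1/5}|Dn|)$. Since $|Dn|\ge\eps$,
\begin{equation}\label{sign}
(H_tn)_i\text{ has constant sign on }[t_2,\tau],\qquad|(H_tn)_i|\ge cR^{-2}\eps^2 .
\end{equation}

\emph{Step 3: the last Brownian bridge.} With high probability $|Y_t-y|\le R\,\mathsf d^{1/2}$ on $[t_2,\tau]$. On this event, Taylor's formula and $\|v_t\|_{C^3}\lesssim R$ give
\begin{equation}\label{taylor}
\frac{\bn(Y_\tau)\cdot\eta(\tau)}{|\eta_h(t_2)|}=\underbrace{\bn(Y_\tau)\cdot m-\int_{t_2}^\tau H_t\bn(Y_\tau)\cdot(Y_t-y)\dd t}_{=:\ I(Y)}+O(R^C\mathsf d^2).
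\end{equation}
Here $m=\bar\eta-\int_{t_2}^\tau\nabla^Tv_t(y)\bar\eta\dd t$ is fixed by the conditioning.

By Girsanov's theorem and Pinsker's inequality, the law of $Y$ on $[t_2,\tau]$ is within $O(R\,\mathsf d^{1/2})$, in total variation, of that of $Y'_t=y+\sqrt2(W_t-W_{t_2})$. Condition further on $Y'_\tau$. Then $n=\bn(Y'_\tau)$ is fixed, the components of $Y'$ are independent Brownian bridges, and $I(Y')$ is Gaussian. The covariance kernel of a standard bridge of length $\mathsf d$ is nonnegative and has double integral $\mathsf d^3/12$. By \eqref{sign}, the standard deviation of $I(Y')$ is therefore at least $cR^{-2}\eps^2\mathsf d^{3/2}$. With $C$ as in \eqref{taylor}, we obtain
\[
\PP\big(|I(Y')|\le R^{C+1}\mathsf d^2\big)\lesssim R^{C+3}\eps^{-2}\mathsf d^{1/2}=R^{C+3}\eps\to0 .
\]
Hence, with high probability, $|\bn(Y_\tau)\cdot\eta(\tau)|\ge\mathsf d^2|\eta_h(t_2)|\ge\eps^{12}e^{cR^{1/2}}\ge\exp(R^{2/5})$.
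\end{proof}

\section{Applications to $3$D Navier--Stokes}\label{sec:proofs}

\subsection{Leray solutions near the column}

Let $\mathbf P$ be the product of $\PP$ with normalised Lebesgue measure on $E$, so that the label $a$ is now random. Write $\mathbf E$ for the corresponding expectation.

\begin{proposition}\label{prop:leray}
Let $u$ be any Leray solution with $\|u_0-v_0\|_{L^2}\le e^{-R^3}$, and let $t\ge\tau$. With $\mathbf P$-probability tending to $1$ as $R\to\infty$, uniformly in $u$ and $t$,
\begin{equation}\label{twobounds}
|\xi_t(a)|\ge\exp(R^{1/3}),\qquad\sup_{s\le\tau}|X_s(a')-X_s(a)|\ge\eps/2,
\end{equation}
where $a'=a+\exp(-R^{1/3})\,e_1$.
\end{proposition}

\begin{proof}
\emph{Step 1: comparison on $[0,\tau]$.} Combine the energy inequality for $u$ with the equation for $u$ tested against $v$, as in the proof of weak-strong uniqueness. By \eqref{residual} and $\|\nabla v\|_{L^\infty}\lesssim R$,
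\begin{equation}\label{ws}
\sup_{s\le1}\|u_s-v_s\|_{L^2}^2+\int_0^1\|\nabla(u_s-v_s)\|_{L^2}^2\dd s\le e^{CR-2R^3}.
\end{equation}
Define
\[
\mathcal E(a)=|u_0-v_0|(a)+\int_0^\tau\big(|u_s-v_s|+|\nabla u_s-\nabla v_s|\big)(X_s(a))\dd s .
\]
Since $X_s$ preserves measure, $\|\mathcal E\|_{L^2}\le e^{-R^3/2}$ for every path of $W$. Thus $\mathcal E(a)$ and $\mathcal E(a')$ are at most $e^{-R^2}$ with high probability.

For a continuous path $\mathsf x$, let $\eta[\mathsf x]$ solve $\dot\eta=-\nabla^Tv_s(\mathsf x_s)\eta$ with $\eta(0)=v_0(\mathsf x_0)$. If $\mathcal E(a)\le e^{-R^2}$, then \eqref{xi} and Gr\"onwall's lemma give
\begin{equation}\label{gron}
\sup_{s\le\tau}\Big(|X_s(a)-Y_s(a)|+\big|\xi_s(a)-\eta[X(a)](s)\big|\Big)\le e^{CR}\mathcal E(a)\le e^{-R}.
\end{equation}

We also need closeness in total variation. The process $X$ solves the equation of $Y$, whose drift is Lipschitz, with $W$ replaced by $W+2^{-1/2}\int_0^\cdot(u-v)(X)\dd s$. By Girsanov's theorem, the relative entropy of the law of $X|_{[0,\tau]}$ with respect to that of $Y|_{[0,\tau]}$, both under $\mathbf P$, is at most
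\[
\frac14\,\mathbf E\int_0^\tau|u_s-v_s|^2(X_s)\dd s\lesssim\int_0^\tau\|u_s-v_s\|_{L^2}^2\dd s .
\]
By \eqref{ws} and Pinsker's inequality, Lemma \ref{lem:spread} therefore holds under $\mathbf P$ for the pair $(X,\eta[X])$. Together with \eqref{gron}, this gives
\begin{equation}\label{spreadX}
\sup_{\bn}\ \mathbf P\big(|\bn(X_\tau)\cdot\xi_\tau|<\exp(R^{1/3})\big)\to0 .
\end{equation}

\emph{Step 2: the future cannot undo the stretching.} By \eqref{xi} and the flow property, $\mathbf P$-a.s.
\[
\xi_t=K(X_\tau)\,\xi_\tau,\qquad K(y)=\big(\nabla^TX_{\tau\to t}(y)\big)^{-1}.
\]
The matrix $K(y)$ is a measurable function of $y$ and of the increments of $W$ after $\tau$. We set it equal to $I$ where it is undefined. Since $\det K=1$, Hadamard's inequality shows that its longest row has length at least $1$. Let $\bn(y)$ be the direction of that row. Then $|\xi_t|\ge|\bn(X_\tau)\cdot\xi_\tau|$. The increments of $W$ after $\tau$ are independent of $(X_\tau,\xi_\tau)$. Conditioning on them and using \eqref{spreadX}, we obtain the first bound in \eqref{twobounds}.

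\emph{Step 3: separation of trajectories.} Let $\mathsf z=Y(a')-Y(a)$. As long as $|\mathsf z|\le\eps$, we have $\dot{\mathsf z}=\nabla v(Y(a))\mathsf z+O(R\eps|\mathsf z|)$. Any trace-free $2\times2$ matrix $\mathsf A$ satisfies $(\mathsf A\mathsf z_h)^\perp=-\mathsf A^T\mathsf z_h^\perp$. Hence $\eta=(\mathsf z_h^\perp,\mathsf z_3)$ obeys \eqref{perturbed} until $|\mathsf z|$ reaches $\eps$. After that time, continue $\eta$ so that the left-hand side of \eqref{perturbed} vanishes. By Lemma \ref{lem:growth}, $|\eta(\tau)|\ge R^{-C}\exp(cR^{1/2}-R^{1/3})>\eps$ with high probability. On this event $|\mathsf z|$ reaches $\eps$ before time $\tau$. We conclude by applying \eqref{gron} at $a$ and at $a'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{subsec:proof1}

\emph{Step 1: rescaling.} Both \eqref{NS} and \eqref{SDE} are invariant under translations and parabolic scaling. The datum corresponding to $v_0$ at scale $\ell$ around $x_0$ is
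\[
u_0^R(x)=\ell^{-1}v_0\Big(\frac{x-x_0}\ell\Big)=\bar u(x)+\ell^{-1}\widetilde V_0\Big(\frac{x-x_0}\ell\Big).
\]
By \eqref{param} and \eqref{sizes}, $\|u_0^R-\bar u\|_{H^\beta}\lesssim\ell^{1/2-\beta}\eps^{-1}=\eps$.

Consider any Leray solution with $\|u_0-u_0^R\|_{L^2}<\ell^{1/2}e^{-R^3}$, and any $t\ge\ell^2$. By Proposition \ref{prop:leray} and Markov's inequality, the following holds with $\PP$-probability $1-o(1)$: at least half of the labels $a\in x_0+\ell E$, in measure, satisfy
\begin{equation}\label{scaled}
|\xi_t(a)|\ge\exp(R^{1/3}),\qquad\sup_{s\le t}\big|X_s\big(a+\ell\exp(-R^{1/3})e_1\big)-X_s(a)\big|\ge\ell\eps/2 .
\end{equation}
Set $N=36M/(1-2\beta)+3$, so that $\ell^3R^{N/3}=R$. On the above event,
\begin{equation}\label{big}
\int_{x_0+\ell E}(\log_+|\xi_t|)^N\dd a\ge cR .
\end{equation}

\emph{Step 2: the set $\mathcal G$.} For $x_0\in\mathbb Q^3$ and $n\ge2$, consider the data $u_0\in H^\beta_\sigma$ with the following property. For every associated Leray solution and every $t\ge1/n$, with probability at least $1-1/n$:
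\begin{enumerate}
\item[(a)] $\int_{B_{1/n}(x_0)}(\log_+|\xi_t|)^N\dd a\ge n$;
\item[(b)] on $B_{1/n}(x_0)$, the flow does not agree a.e.\ with a $C([0,t];\R^3)$-valued map whose $\frac1n$-H\"older seminorm is at most $n$.
\end{enumerate}
Let $\mathcal U(x_0,n)$ be the interior of this set of data. Since $\ell$ and $\eps$ are powers of $R$, \eqref{scaled} and \eqref{big} show that $u_0^R\in\mathcal U(x_0,n)$ for all large $R$. The admissible fields $\bar u$ are dense in $H^\beta_\sigma$, so $\mathcal U(x_0,n)$ is dense. By Baire's theorem, $\mathcal G=\bigcap_{x_0,n}\mathcal U(x_0,n)$ is a dense $G_\delta$. Fix $u_0\in\mathcal G$, a Leray solution $u$, and $t>0$.

\emph{Step 3: proof of (ii) and (iii).} It suffices to consider rational balls, and countably many H\"older exponents and constants. Letting $n\to\infty$ in (b) gives (iii). Letting $n\to\infty$ in (a) shows that, almost surely, $\log_+|\xi_t|\notin L^N(B)$ for every ball $B$.

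Since $\det\nabla X_t=1$, we have $|\xi_t|\le|\nabla X_t|^2|u_0|$. As $\log_+|u_0|\in L^N$, the claim for $\nabla X_t$ follows. Given an open ball $B$, Lemma \ref{lem:diff} provides a continuity point $a$ of $X_t$ with $X_t(a)\in B$. Some ball $B'\ni a$ is then mapped into $B$, and
\[
\int_B(\log_+|w_t|)^N\dd x\ge\int_{B'}(\log_+|\xi_t|)^N\dd a=\infty .
\]
The claim for $\nabla A_t$ follows from $|w_t|\le|\nabla A_t|\,|u_0(A_t)|$. Finally, the approximate differential of a $BV$ map is integrable \cite[Thm.~3.83]{AFP}, and it agrees with the classical differential wherever the latter exists. This proves (ii).

\emph{Step 4: proof of (i).} Let $\mathsf m_s(x)=\E[(\log_+|w_s(x)|)^N]$. For $s<s'$ and a.e.\ $x$, almost surely,
\begin{equation}\label{cocycle}
w_{s'}(x)=\nabla^TA_{s'\to s}(x)\,w_s(A_{s'\to s}(x)),
\end{equation}
and $A_{s'\to s}$ is independent of $w_s$. Choose an interval $[t_1,t_2]\subset(0,t)$ on which $u$ is smooth with bounded derivatives. Then $\nabla A_{t_2\to t_1}$ and its inverse are bounded by a constant. For each $x$, the law of $A_{t_2\to t_1}(x)$ has a continuous density, which is bounded below on some ball. By (ii), $\mathsf m_{t_1}$ has infinite integral over that ball. Hence \eqref{cocycle} gives $\mathsf m_{t_2}=\infty$ a.e.

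Now use \eqref{cocycle} with $(s,s')=(t_2,t)$, and condition on the increments of $W$ on $[t_2,t]$. For a.e.\ $x$, almost surely, the matrix $\nabla A_{t\to t_2}(x)$ is invertible and $\mathsf m_{t_2}(A_{t\to t_2}(x))=\infty$. The latter holds because the flow preserves measure. Therefore $\mathsf m_t(x)=\infty$. Since $\int\E[(\log_+|u_0(A_t)|)^N]\dd x<\infty$, the statement for $\nabla A_t$ follows as well.\qed

\subsection{Proof of Theorem \ref{thm2}}

This proof is independent of Sections \ref{sec:column} and \ref{sec:noise} and of their notation. All velocity fields are axisymmetric and without swirl. Such a field is given by a potential $\psi(r,z)$ through
\[
\sU_r=r\partial_z\psi,\qquad\sU_z=-2\psi-r\partial_r\psi,\qquad\curl\sU=r\,\Omega_{\sU}\,e_\theta,\qquad\Omega_\sU=\Delta_5\psi .
\]
Here $\Delta_5=\partial_r^2+\frac3r\partial_r+\partial_z^2$ is the Laplacian of $\R^4\times\R$. We use twice the following elementary fact. Let $\cT$ be the solid torus obtained by rotating a closed rectangle contained in $\{r>0\}$.
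\begin{itemize}
\item[$(*)$] If $g$ is smooth, axisymmetric, supported in the interior of $\cT$, and $\int g\dd x=0$, then $rg\,e_\theta$ is the curl of a smooth field supported in $\cT$.
\end{itemize}
Indeed, $rg$ has mean zero on the rectangle, so it equals $\partial_zf_r-\partial_rf_z$ for some $f_r,f_z$ supported there.

\emph{Step 1: a straining field that is irrotational near the axis.} Take a nonzero smooth density that is compactly supported in $\{r>1\}$, odd in $z$, and nonnegative for $z>0$. Its Newtonian potential in $\R^5$ has the form $z\,k(r,z)$. The function $k$ is smooth and positive, and $k+|x||\nabla k|\to0$ at infinity. We normalise it so that $k(0)=1$.

Let $\vartheta_1$ be smooth and nonincreasing, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. We require $\vartheta_1'<0$ where $0<\vartheta_1<1$, and $|r\vartheta_1'(r)|\le(10\|k\|_\infty)^{-1}$. Let $\vartheta_2$ be smooth with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For small $r_1>0$, let $\sU$ have potential
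\[
\psi=z\,k\,\vartheta,\qquad\vartheta=\vartheta_1(r/r_1)+\big(1-\vartheta_1(r/r_1)\big)\vartheta_2(r_1|x|).
\]
We have $\vartheta=1$ near the axis and near infinity. Hence $\Omega_\sU$ is odd in $z$ and compactly supported in $\{r>0\}$, and $\sU\in H^m$ for all $m$. Moreover
\[
\sU_z/z=-(2\vartheta+r\partial_r\vartheta)k-\vartheta\,r\partial_rk,\qquad\sU_r(r,0)=r\sigma(r),\quad\sigma(r):=(\vartheta k)(r,0).
\]
Let $r_1\to0$. On $\{|x|\ge1/r_1\}$, both $\sU_z/z$ and $\sigma$ tend to $0$ uniformly. On $\{|x|<1/r_1\}$ they vanish unless $r\le r_1$, and there $\sU_z/z\le\frac1{10}+o(1)$. Also $\sigma(r_1\,\cdot)\to\vartheta_1$ in $C^1([0,1])$. We can thus fix $r_1$ and $\kappa_0>0$ with the following properties:
\begin{itemize}
\item $\sU_z/z\le1/4$ everywhere;
\item for each $\gamma\in[2/5,1/2]$, the equation $\sigma(r)=\gamma$ has a unique root $r_*$, and $\kappa_*:=-r_*\sigma'(r_*)$ lies in $[\kappa_0,1/4]$.
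\end{itemize}
Fix $\gamma\in(2/5,1/2)$ with $1-2\gamma<\kappa_0$, and then fix $\lambda$ with
\begin{equation}\label{gap}
2\gamma-\kappa_*<\lambda<4\gamma-1 .
\end{equation}

Consider the vector field $\mathsf Z(y)=\sU(y)-\gamma y$, and let $d(y)$ be the distance to the circle $\{r=r_*,\ z=0\}$. Along the orbits of $\mathsf Z$, $|z|$ decays exponentially and $\dot r/r=\sigma(r)-\gamma+O(|z|)$. Hence every orbit off the axis converges to the circle. On the circle, by parity, $\nabla\sU=\diag(\gamma-\kappa_*,\gamma,\kappa_*-2\gamma)$ in the cylindrical frame. So there is $d_0\in(0,r_*)$ such that on $\cN=\{d\le d_0\}$
\begin{equation}\label{sink}
\mathsf Z\cdot\nabla(d^2)\le-c\,d^2,\qquad-\eta\cdot\nabla\sU\,\eta\le\lambda|\eta|^2\quad\text{for all }\eta\in\R^3 .
\end{equation}
Choose $\cT$ so that its interior contains $\cN$ and the support of $\Omega_\sU$.

\emph{Step 2: the solution and the force.} Let $\sV$ be a smooth finite energy vortex ring with $\Omega_\sV\ge0$ supported in $\{d\le d_0/2\}$ and $\int\Omega_\sV\dd x=1$. Define
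\[
u_t(x)=t^{\gamma-1}\,\sU(x/t^\gamma)+t^{-\gamma}\,\sV(x/t^\gamma).
\]
For $t\le1$ we have $\|u_t\|_{L^2}^2\lesssim t^{5\gamma-2}$, which tends to $0$, and $\|\nabla u_t\|_{L^2}^2\lesssim t^{3\gamma-2}$, which is integrable.

The curl of $\partial_tu+u\cdot\nabla u-\Delta u$ equals $rg_te_\theta$, where $g=(\partial_t+u\cdot\nabla-\Delta_5)\Omega_u$. The function $\Omega_{u_t}$ is supported away from the axis and has integral $1$ for all $t$. Hence $\int g_t\dd x=0$. By scaling, $t^{2+\gamma}g_t(t^\gamma y)$ is a polynomial in $t^{1-2\gamma}$, whose coefficients are smooth and supported in the interior of $\cT$. Each coefficient has integral zero, so $(*)$ applies to it. We obtain a field $f$, smooth for $t>0$, with
\begin{equation}\label{force}
\curl f_t=rg_te_\theta,\qquad\operatorname{supp}f_t\subset t^\gamma\cT,\qquad|f_t|\lesssim t^{\gamma-2}\quad(t\le1).
\end{equation}
Then $u$ solves the Navier--Stokes equations with force $f$. The norm $\|f_t\|_{L^2}\lesssim t^{5\gamma/2-2}$ is integrable because $\gamma>2/5$. The energy equality holds on $[s,t]$ for $s>0$, and it extends to $s=0$ by passing to the limit.

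\emph{Step 3: absolute convergence.} We claim that
\begin{equation}\label{jac}
\E\big|(\nabla X_{s\to t}(a))^{-1}\big|\lesssim s^{-\lambda}\qquad\text{for }0<s\le t\le1,\ a\in s^\gamma\cT .
\end{equation}
In the time variable $\tau=\log t$, the process $y_\tau=t^{-\gamma}X_{s\to t}(a)$ solves
\[
\mathrm dy=\mathsf Z(y)\dd\tau+\Big[e^{(1-2\gamma)\tau}\,\sV(y)\dd\tau+\sqrt2\,e^{(1/2-\gamma)\tau}\dd B_\tau\Big]
\]
for a Brownian motion $B$. By Step 1 and compactness, there is $L>0$ such that the time-$L$ flow of $\mathsf Z$ maps $\cT$ into $\{d\le d_0/4\}$. Let $s_j=se^{jL}$ and $I_j=[\log s_j,\log s_{j+1}]$. Call $I_j$ \emph{good} if, during $I_j$, the process $y$ stays within $d_0/4$ of the orbit of $\mathsf Z$ issued from its position at the start of $I_j$.

Since $\mathsf Z$ is Lipschitz, $I_j$ is good whenever the primitive of the bracket stays below a fixed small constant on $I_j$. By the Gaussian tail bound, for $s_j\le1$ this fails with probability at most $C\exp(-cs_j^{2\gamma-1})$. The set $\{d\le d_0/2\}$ is forward invariant for $\mathsf Z$. By induction, $y$ remains in $\cN$ from the end of $I_0$ until the start of the first interval that is not good.

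Any solution of $\frac{\mathrm d}{\mathrm dt}\eta=-\nabla^Tu(X)\eta$ satisfies $\frac{\mathrm d}{\mathrm d\tau}\log|\eta|\le C$ for $t\le1$. While $y\in\cN$, \eqref{sink} improves this bound to $\lambda+Ce^{(1-2\gamma)\tau}$. Decomposing according to the first interval that is not good, we get
\[
\E\big|(\nabla X_{s\to t}(a))^{-1}\big|\lesssim s^{-\lambda}+\sum_{j:\,s_j\le1}(s_j/s)^\lambda\,s_j^{-C}\exp(-cs_j^{2\gamma-1})\lesssim s^{-\lambda}.
\]
This proves \eqref{jac}. By \eqref{force}, \eqref{jac} and the change of variables $x=X_{s\to t}(a)$, the left-hand side of \eqref{absconv} is at most $C\int_0^ts^{4\gamma-2-\lambda}\dd s$. This is finite by \eqref{gap}.

\emph{Step 4: the defect.} For $s>0$ let $\cK_{s,t}\phi=\E[\nabla^TA_{t\to s}\,\phi(A_{t\to s})]$. The drift is smooth on $[s,t]$, with bounded derivatives. Hence $\curl\cK_{s,t}\phi$ is the solution of the linear equation
\[
\partial_t\omega+u\cdot\nabla\omega-\omega\cdot\nabla u=\Delta\omega,\qquad\omega_s=\curl\phi ;
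\]
see \cite[Prop.~2.7 and its proof]{CI}. By Duhamel's formula and \eqref{absconv}, the difference between the curls of the two sides of \eqref{CIf} equals the distributional limit
\[
\lim_{s\to0}\ \curl\cK_{s,t}u_s .
\]

Since $\int\Omega_\sU\dd x=0$, by $(*)$ there is a field $\widetilde\sU$ supported in $\cT$ with the same curl as $\sU$. By \eqref{jac} and \eqref{gap},
\[
\big\|\cK_{s,t}\big[s^{\gamma-1}\widetilde\sU(\cdot/s^\gamma)\big]\big\|_{L^1}\lesssim s^{4\gamma-1-\lambda}\to0 .
\]
So the first term of $u_s$ does not contribute to the limit.

The second term contributes $r\,\Omega^s_t\,e_\theta$, where
\[
\partial_t\Omega^s+u\cdot\nabla\Omega^s=\Delta_5\Omega^s,\qquad\Omega^s_s=s^{-3\gamma}\Omega_\sV(\cdot/s^\gamma).
\]
By the maximum principle $\Omega^s\ge0$. Its integral is at most $1$, since $\frac{\mathrm d}{\mathrm dt}\int\Omega^s\dd x=-4\pi\int\Omega^s|_{r=0}\dd z$. Let $\varphi$ be a smooth nonincreasing function of $d^2$, equal to $1$ on $\{d\le d_0/2\}$ and supported in $\cN$. By \eqref{sink}, $\mathsf Z\cdot\nabla\varphi\ge0$. As $\varphi$ vanishes near the axis,
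\[
\frac{\mathrm d}{\mathrm dt}\int\Omega^s_t\,\varphi(x/t^\gamma)\dd x=\int\Omega^s_t\Big[\frac1t(\mathsf Z\cdot\nabla\varphi)(x/t^\gamma)+O(t^{-2\gamma})\Big]\dd x\ge-Ct^{-2\gamma}.
\]
The integral on the left equals $1$ at $t=s$, and $2\gamma<1$. So there is $T\in(0,1]$ such that it is at least $1/2$ whenever $0<s\le t\le T$. For $t\le T$, the difference between the two curls therefore has pairing at least $1/2$ with the test field $r^{-1}\varphi(x/t^\gamma)\,e_\theta$.\qed

\end{document}
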